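\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\Cov}{\operatorname{\mathsf{Cov}}}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tPi}{\tilde\Pi}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Poisson domination in Talagrand's concentration inequality, with applications to Rosenthal-type bounds}
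\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be the supremum of a family of sums of independent zero-mean random variables bounded by $1$. It is shown that $Z-\E Z$ is dominated, on all nondecreasing convex functions, by a centered Poisson variable plus an absolute constant. The Poisson parameter depends only on the weak variance and on $\E Z$, and for all values of these quantities the bound is exact up to the additive constant. The factor missing from the exponential bounds of Talagrand and Bousquet is recovered, and the exact asymptotics of the largest possible upper tail is found in the entire zone of moderate deviations. The bounds also hold for self-bounding functions. As an application, a Rosenthal-type inequality with an optimal main term is obtained for norms of sums of unbounded independent vectors in any separable Banach space.
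\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Suppose that one has to control the deviation of $Z=\|X_1+\dots+X_n\|$ from its mean, where the $X_i$'s are independent zero-mean random vectors in a separable Banach space. One way is to represent $Z-\E Z$ as a martingale. Combining this with his optimal re-centering bound, Pinelis \cite{recenter} showed that for $p\ge2$
\begin{equation}\label{eq:pin}
\E|Z-\E Z|^p\le C_pc_1(p)\sum_1^n\E\|X_i\|^p+c_2(p)\Big(\sum_1^n\E\|X_i\|^2\Big)^{p/2},
\end{equation}
where $C_p$ is the re-centering constant and $c_1(p),c_2(p)$ come from a Rosenthal inequality for martingales. The martingale approach works for wide classes of moment functions, and so it leads to comparisons with extremal distributions \cite{bent,bent-isr,normal}. Its drawback is that the strong variance $\sum\E\|X_i\|^2$ may be far larger than $\Var Z$.

The other way is to use Talagrand's inequality \cite{tal96}, which involves the weak variance instead. Let $\A$ be a nonempty countable set, and let $X_i=(X_{i,\al})_{\al\in\A}$, $i=1,\dots,n$, be independent families of random variables (r.v.'s) with
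\begin{equation}\label{eq:setting}
|X_{i,\al}|\le1,\quad \E X_{i,\al}=0;\qquad S_\al:=\sum_1^nX_{i,\al},\quad Z:=\sup_{\al\in\A}S_\al.
\end{equation}
Let $\si>0$ and $m\ge0$ be such that
\begin{equation}\label{eq:si,m}
\sup_{\al\in\A}\Var S_\al\le\si^2\quad\text{and}\quad\E Z\le m.
\end{equation}
After work by Ledoux \cite{ledoux}, Massart \cite{massart} and Rio \cite{rio}, Bousquet \cite{bousquet} proved for identically distributed $X_i$'s and $x\ge0$ that
\begin{equation}\label{eq:bous}
\P(Z-\E Z\ge x)\le e^{-\bar vh(x/\bar v)},
\end{equation}
where $\bar v:=\si^2+2m$ and $h(t):=(1+t)\ln(1+t)-t$. Klein and Rio \cite{KR} gave somewhat weaker bounds, for both tails, without the assumption of identical distribution.

These results rest on exponential moments. Even for a single real sum, such bounds exceed the true tail by an unbounded factor, of order $x/\si$ in the zone of moderate deviations. For real sums and martingales this ``missing factor'' has been recovered \cite{tal95,pin98,bent}. For suprema of Gaussian processes, $Z-\E Z$ is dominated on all convex functions by a normal r.v.\ whose variance is the weak one \cite{CIS}.

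We shall prove the corresponding comparison theorem in the setting \eqref{eq:setting}. Let $\Pi_v$ be a Poisson r.v.\ with mean $v$, and put $\tPi_v:=\Pi_v-v$. Then, for an absolute constant $C$ and \emph{every} nondecreasing convex function $f$,
\begin{equation}\label{eq:intro}
\E f(Z-\E Z)\le\E f(\tPi_v+C),
\end{equation}
where $v$ is the positive root of the equation
\begin{equation}\label{eq:v}
v-\si\sqrt v=m,
\end{equation}
so that $\si^2+m\le v\le\bar v$. For all $\si$ and $m$, the law of $Z-\E Z$ can be arbitrarily close to that of $\tPi_v$. Thus \eqref{eq:intro} solves the extremal problem for all such $f$ at once, up to a shift of the order of one summand. We shall also show that, as $x/\sqrt v\to\infty$ and $x/v\to0$,
\begin{equation}\label{eq:asymp}
\sup\P(Z-\E Z\ge x)\sim\P(\tPi_v\ge x)\sim\frac{\sqrt v}{x\sqrt{2\pi}}\,e^{-vh(x/v)},
\end{equation}
with the supremum over all $n$, $\A$ and $X_i$'s satisfying \eqref{eq:setting} and \eqref{eq:si,m}. Inequality \eqref{eq:intro} and the upper bound in \eqref{eq:asymp} appear to be new even for identically distributed $X_i$'s and with $\bar v$ in place of $v$. In Section~\ref{appl} we derive a weak-variance counterpart of \eqref{eq:pin}.

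\section{Summary and discussion}\label{summary}

The results hold for a class of separately Lipschitz functions, which we now describe. Let $X_1,\dots,X_n$ be independent r.v.'s with values in arbitrary measurable spaces, realized as the coordinates on the product space. The symbols $\E_i$, $\Var_i$, $\Cov_i$ refer to integration in the $i$th coordinate alone.

For $v>0$, write $Z\in\ZZ_v$ if $Z$ is a bounded measurable function on such a space and there are $\theta\in[\frac12,1]$ and measurable functions $Z_i$, not depending on the $i$th coordinate, such that everywhere
\begin{gather}
|Z-Z_i|\le1\quad\text{and}\quad Z_i\le\E_iZ\quad\text{for all }i,\label{eq:S1}\\
\sum_1^n\big(Z-\E_iZ+\theta\E_i(Z-Z_i)^2\big)\le Z-\E Z+\theta v.\label{eq:S2}
\end{gather}
Throughout, $W:=Z-\E Z$ and $t_+:=t\vee0$.

\begin{proposition}\label{prop:class}\
\begin{enumerate}[(i)]
\item Under \eqref{eq:setting} and \eqref{eq:si,m}, one has $Z\in\ZZ_v$ with $v$ as in \eqref{eq:v}.
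\item Let $Z$ be self-bounding in the sense of \cite{BLM}, that is, $0\le Z-Z_i\le1$ and $\sum(Z-Z_i)\le Z$. If $v:=\E Z>0$, then $Z\in\ZZ_v$.
\end{enumerate}
\end{proposition}

Proofs are collected in Section~\ref{proofs}. In the statements below, $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{th:dom}
Let $v>0$ and $Z\in\ZZ_v$. Then for every nondecreasing convex function $f\colon\R\to\R$
\begin{align}
\E f(W)&\le\E f(\tPi_v+C),\label{eq:right}\\
\E f\big((-W)\wedge cv\big)&\le\E f(\tPi_v+C).\label{eq:left}
\end{align}
\end{theorem}

\begin{theorem}\label{th:tail}
Let $v>0$ and $Z\in\ZZ_v$.
\begin{enumerate}[(i)]
\item For all real $x$,
\[
\P(W\ge x)\le e\P(\tPi_v\ge x-C).
\]
For $x\le cv$, the same bound holds for $\P(-W\ge x)$.
\item If $3\sqrt v\le x\le cv$, then for either choice of the sign
\[
\P(\pm W\ge x)\le\Big(1+C\,\frac v{x^2}+C\sqrt{\frac xv}\,\Big)\P(\tPi_v\ge x).
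\]
\item If $x\ge cv$, then $\P(W\ge x+C)\le\P(\tPi_v\ge x)$.
\end{enumerate}
\end{theorem}

The Poisson law in these theorems is the right one for all values of the parameters.

\begin{proposition}\label{prop:exact}
Take any $\si>0$, $m\ge0$ and $n>v$, where $v$ is as in \eqref{eq:v}. There are identically distributed $X_1,\dots,X_n$ satisfying \eqref{eq:setting} and \eqref{eq:si,m} for which $W+v$ is binomial with parameters $n$ and $v/n$.
\end{proposition}

Letting $n\to\infty$ here and using Theorem~\ref{th:tail}(ii), one obtains the first relation in \eqref{eq:asymp}; the second one is the standard asymptotics of the Poisson tail. In the same way Theorem~\ref{th:dom} gives, with the supremum as in \eqref{eq:asymp},
\[
\|(\tPi_v)_+\|_p\le\sup\|(Z-\E Z)_+\|_p\le\|(\tPi_v)_+\|_p+C\quad\text{for all }p\ge1.
\]
The gap here depends on none of $p$, $\si$, $m$.

\begin{remark}
The shift in \eqref{eq:right} cannot be dropped. Indeed, if $Z$ is a single Rademacher r.v., then $v=1$ and $\E W_+=1/2>1/e=\E(\tPi_1)_+$. We do not know whether it can be dropped for a smaller class of moment functions, such as $(\cdot-t)_+^2$. The constants given by our proof are too crude for numerical use. Also, left deviations are treated only up to $cv$; this is no restriction if $Z\ge0$ and $\E Z\le cv$.
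\end{remark}

\begin{remark}
The limit factor $1$ in Theorem~\ref{th:tail}(ii) has no analogue for martingales with bounded differences and total conditional variance at most $v$. By the reflection principle, a simple random walk stopped at level $x$ has asymptotically twice the Poisson tail when $\sqrt v\ll x\ll v^{2/3}$.
\end{remark}

The main step of the proof is Lemma~\ref{lem:stein}. It is a one-sided form of Chen's identity \cite{chen} for the Poisson law, valid for truncated exponential functions, with an error term localized near the truncation level. The error is then controlled by a maximum principle for the difference of the functions $\E(\cdot-t)_+$ of the two distributions being compared.

Two of the ingredients have well-known sources. Leave-one-out conditions similar to \eqref{eq:S1}--\eqref{eq:S2} underlie the entropy method in \cite{BLM,rio,bousquet}. Covariance formulas based on resampling appear e.g.\ in \cite{BGH,chatterjee}, and in \cite{BGH} the Gaussian version of such a formula was used to obtain a missing factor for Lipschitz functions of a normal vector.

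\section{Application: Rosenthal-type concentration inequalities with the weak variance}\label{appl}

For sums of independent real-valued r.v.'s, exact Rosenthal-type bounds are expressed in terms of Poisson and normal moments; see \cite{exact} and the references there. For norms and suprema, moment bounds with the weak variance were obtained by Gin\'e, Lata{\l}a and Zinn \cite{GLZ} and by Boucheron, Bousquet, Lugosi and Massart \cite{BBLM}. There $\si$ carries a factor of order $\sqrt p$, which is optimal up to a constant. Fuk--Nagaev inequalities with optimal or nearly optimal constants in the Gaussian exponent are due to Einmahl and Li \cite{EL} and Marchina \cite{march21}. Marchina \cite{march18} also obtained comparison inequalities for suprema by the martingale method.

Theorem~\ref{th:dom} yields a bound with an exact main term. Let $G$ denote a standard normal r.v.

\begin{corollary}\label{cor:ros}
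Let $X_1,\dots,X_n$ be independent zero-mean random vectors in a separable Banach space. Put
\[
Z:=\Big\|\sum_1^nX_i\Big\|,\qquad M:=\max_i\|X_i\|,\qquad\si^2:=\sup_{\|x^*\|\le1}\sum_1^n\E x^*(X_i)^2,
\]
where $x^*$ runs over the dual space. Then for all $p\ge1$
\begin{equation}\label{eq:ros}
\|Z-\E Z\|_p\le\|G\|_p\,\frac{\si+\sqrt{\si^2+4\E M\,\E Z}}2+Cp\,\|M\|_p.
\end{equation}
For each $p\ge1$, the ratio of the two sides of \eqref{eq:ros} can tend to $1$ while $\E M\,\E Z/\si^2$ tends to any given positive number.
\end{corollary}

To compare \eqref{eq:ros} with \eqref{eq:pin}, note that $\|M\|_p^p\le\sum\E\|X_i\|^p$. If, for instance, the $X_i$'s are uniformly distributed on the Euclidean unit sphere in $\R^d$, then the strong variance equals $n$, whereas the square of the fraction in \eqref{eq:ros} is at most $n/d+2\sqrt n$.

\section{Proofs}\label{proofs}

We use the notation
\[
\xi_i:=Z-\E_iZ,\qquad\zeta_i:=Z-Z_i,\qquad B_i:=\E_i\zeta_i^2,\qquad B:=\sum_1^nB_i.
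\]

\begin{proof}[Proof of Proposition~\ref{prop:class}]
(i) Let $Z_i:=\sup_\al(S_\al-X_{i,\al})$. Then $|\zeta_i|\le1$ and $\E_iZ\ge\sup_\al\E_iS_\al=Z_i$.

Fix $\al$. The function $d:=Z_i-(S_\al-X_{i,\al})$ is nonnegative and does not depend on $X_i$, and $\zeta_i+d-X_{i,\al}=Z-S_\al\ge0$. Since $d\E_i\zeta_i\ge0$,
\[
0\le\E_i\big[(1-\zeta_i)(\zeta_i+d-X_{i,\al})\big]\le\E_i\zeta_i+d-B_i+\sqrt{B_i\E X_{i,\al}^2}.
\]
Here $\E_i\zeta_i+d=Z-S_\al+X_{i,\al}-\xi_i$. Summing in $i$ and using the Cauchy--Schwarz inequality, we get
\[
\sum\xi_i+B-\si\sqrt B\le S_\al+n(Z-S_\al).
\]
At each point, $\al$ can be chosen to make the right-hand side arbitrarily close to $Z$, and $Z\le W+m$. Now take $\theta:=1-\si/(2\sqrt v)\in[\frac12,1)$. Then $\si\sqrt B\le(1-\theta)(B+v)$ and $m=(2\theta-1)v$, whence \eqref{eq:S2}.

(ii) Here $\xi_i+B_i\le\xi_i+\E_i\zeta_i=\zeta_i$, so \eqref{eq:S2} holds with $\theta=1$. Condition \eqref{eq:S1} is clear, and it implies that $Z$ is bounded.
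\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $a:=\si/\sqrt v\in(0,1]$, so that $m=(1-a)v$. Take an integer $r\ge2n$, and let $\A$ consist of the $n$-element subsets of $\{1,\dots,r\}$. Let the $\beta_i$'s be Bernoulli with mean $v/n$ and the $\tau_i$'s uniform on $\{1,\dots,r\}$, all independent. Put $a_r:=a+(1-a)n/r$ and
\[
X_{i,\al}:=\beta_i\big(a+(1-a)\ii{\tau_i\in\al}\big)-a_rv/n.
\]
Then \eqref{eq:setting} holds, $Z=\sum\beta_i-a_rv$, and $\E Z=(1-a_r)v\le m$. Also,
\[
\Var S_\al=v\big(a^2+(1-a^2)n/r\big)-a_r^2v^2/n,
\]
which is at most $\si^2$ for large enough $r$.
\end{proof}

We turn to the two theorems. Fix $Z\in\ZZ_v$, a sign $\ep\in\{-1,1\}$, and $Y:=\ep W$. Put $\mu:=1/10$. For an integrable r.v.\ $U$ and real $x$, let
\[
Q_U(x):=\P(U\ge x),\qquad R_U(x):=\E(U-x)_+,\qquad\omega_U(x):=\E e^{-\mu|U-x|}.
\]
For $\la>0$ and real $x$, let $K:=e^\la-1$ and
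\[
F:=e^{-\la(x-Y)_+},\qquad H:=1-e^{-\mu(Y-x-2)_+},\qquad g:=F-H,
\]
so that $0<g\le F$. If $\ep=-1$, we always assume that $\la\le1/10$.

By an \emph{$i$-fiber} we mean a set on which all coordinates but the $i$th are fixed. By \eqref{eq:S1}, we have $\xi_i\le1$ and $\Var_iY\le B_i$, and the values of $Y$ on an $i$-fiber lie in an interval of length $2$. If $\psi>0$ and $\ln\psi$ is $\mu$-Lipschitz, then $\psi\le e^{2\mu}\E_i\psi(Y)$ on this interval. Hence
\begin{equation}\label{eq:loglip}
\sqrt{\Var_i\psi(Y)}\le\mu e^{2\mu}\sqrt{B_i}\,\E_i\psi(Y).
\end{equation}
For $F$ we need a sharper bound.

\begin{lemma}\label{lem:fiber}
One has $\Var_iF\le K^2B_i(\E_ig)^2$. If $\ep=1$, then also $\Var_iF\le K\,\E_ig\;\E_i(\xi_iF)$.
\end{lemma}

\begin{proof}
Both claims are trivial on fibers where $\Var_iF=0$. Any other fiber contains a point with $Y<x$, so that $Y<x+2$ and $g=F$ on the whole fiber. Consider such a fiber.

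Let $\ep=1$. Write $F=e^{\la\chi(W)}$, where $\chi(t):=-(x-t)_+$ is nondecreasing and $1$-Lipschitz, and put $\varphi:=F/\E_iF$. Since $W\le t_1:=\E_iW+1$, we have $\chi(t_1)-(t_1-W)\le\chi(W)\le\chi(t_1)$. By Jensen's inequality, $\E_iF\ge e^{\la(\chi(t_1)-1)}$, and so $\varphi\le e^\la$. As $(t-1)/\ln t$ increases in $t>0$,
\[
\Var_i\varphi\le\frac K\la\E_i[(\varphi-1)\ln\varphi]=K\Cov_i(\varphi,\chi(W))\le K\Cov_i(\varphi,W).
\]
The last step holds because $\varphi$ and $W-\chi(W)$ are both nondecreasing functions of $W$. This is the second claim. The first follows from it, since $\Cov_i(\varphi,W)\le\sqrt{B_i\Var_i\varphi}$.

Let $\ep=-1$. View $F$ as a function of $\zeta_i$, divide it by its value at $\zeta_i=0$, and write the quotient as $1+\delta$. Then $|\delta|\le K|\zeta_i|$ if $\zeta_i<0$, and $|\delta|\le\la\zeta_i$ if $\zeta_i\ge0$. Put $B^+:=\E_i(\zeta_i)_+^2$ and $t:=\E_i\delta$. Since $\E_i\zeta_i\ge0$,
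\[
B_i\le\E_i|\zeta_i|\le2\E_i(\zeta_i)_+\le2\sqrt{B^+}.
\]
Also, $K^2-\la^2\ge\la^3\ge4K^4$ for $\la\le1/10$. Therefore
\begin{align*}
\Var_i\delta&\le K^2B_i-(K^2-\la^2)B^+-t^2\le K^2B_i-K^4B_i^2-t^2\\
&\le K^2B_i(1-2|t|)\le K^2B_i(1+t)^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:stein}
One has
\begin{equation}\label{eq:stein1}
\E YF\le Kv\big(\E F\ii{Y<x}+3\omega_Y(x)\big).
\end{equation}
If $\ep=1$, then also
\begin{equation}\label{eq:stein2}
\E WF\le Kv\E F-\frac K{K+2\theta}\,J,\quad\text{where }J:=\E(W+\theta v)H.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: resampling.} For $\rho\in[0,1]$, let
\[
T_\rho:=\prod_{j=1}^n\big(\rho\,\mathrm{Id}+(1-\rho)\E_j\big),
\]
a product of commuting Markov operators, and let $T_\rho^{(i)}$ be the same product without the $i$th factor. Put
\[
u_\rho:=T_\rho Y,\qquad\eta_i:=\ep T^{(i)}_\rho\xi_i,\qquad\Gamma_\rho:=T_\rho B.
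\]
Primes will denote derivatives in $\rho$. We have $u_0=0$, $u_1=Y$, $u'_\rho=\sum\eta_i$, $\E_i\eta_i=0$, and $T_\rho\xi_i=\ep\rho\eta_i$. By Jensen's inequality, $\E_i\eta_i^2\le T_\rho B_i$, and $T_\rho B_i$ does not depend on $X_i$.

For a bounded function $\Psi$ on the product space, let
\[
q_\Psi(\rho):=\E u_\rho\Psi\quad\text{and}\quad a_\Psi(\rho):=q_\Psi(\rho)-\rho q'_\Psi(\rho).
\]
Since $q_\Psi(0)=0$, we have $|a_\Psi|\le2\max|q'_\Psi|$. Applying $T_\rho$ to \eqref{eq:S2} gives $\theta\Gamma_\rho\le\theta v+\ep(u_\rho-\rho u'_\rho)$. Hence
\begin{equation}\label{eq:a}
\E\Gamma_\rho\Psi\le v\E\Psi+\ep a_\Psi(\rho)/\theta\quad\text{if }\Psi\ge0.
\end{equation}
Next, $q'_\Psi(\rho)=\sum\E\Cov_i(\eta_i,\Psi)$, and so
\begin{equation}\label{eq:b}
|q'_\Psi(\rho)|\le\sum\E\sqrt{T_\rho B_i\cdot\Var_i\Psi}.
\end{equation}
In particular, suppose that $\sqrt{\Var_i\Psi}\le b\sqrt{B_i}\,\E_i\Phi$ for all $i$, with a constant $b\ge0$ and a bounded function $\Phi\ge0$. Then
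\begin{equation}\label{eq:c}
|q'_\Psi(\rho)|\le\tfrac b2\E(\Gamma_\rho+\Gamma_1)\Phi.
\end{equation}

\emph{Step 2: localization.} Let $\kappa:=e^{-\mu|Y-x|}$ and $\Theta:=\max_\rho\E\Gamma_\rho\kappa<\infty$. By \eqref{eq:loglip}, \eqref{eq:a} and \eqref{eq:c}, we have $\Theta\le v\E\kappa+4\mu e^{2\mu}\Theta$. As $4\mu e^{2\mu}<\frac12$, this gives $\Theta\le2v\,\omega_Y(x)$.

The derivative of $H$ with respect to $Y$ lies between $0$ and $\mu e^{2\mu}\kappa$. So $\sqrt{\Var_iH}\le\mu e^{4\mu}\sqrt{B_i}\,\E_i\kappa$, and \eqref{eq:c} yields
\[
|a_H|/\theta\le4\mu e^{4\mu}\Theta\le8\mu e^{4\mu}v\,\omega_Y(x).
\]
Moreover, $g\le F\ii{Y<x}+e^{2\mu}\kappa$ and $e^{2\mu}+8\mu e^{4\mu}<3$. Write $q:=q_F$ and $a:=a_F$. Since $a_g=a-a_H$, \eqref{eq:a} now gives
\begin{equation}\label{eq:d}
\E\Gamma_\rho g\le A+\ep a(\rho)/\theta\quad\text{for all }\rho\in[0,1]
\end{equation}
with
\[
A=A_1:=v\big(\E F\ii{Y<x}+3\omega_Y(x)\big).
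\]
By \eqref{eq:a} and the inequality $g\le F$, \eqref{eq:d} holds with $A=A_2:=v\E F$ as well.

\emph{Step 3: a differential inequality.} Let
\[
I:=\sum\E\frac{\Var_iF}{K\E_ig}\quad\text{and}\quad\gamma:=\frac{\ep K}{2\theta}>-1.
\]
By \eqref{eq:b} and \eqref{eq:d}, for either value of $A$,
\[
q'(\rho)\le\tfrac K2\E\Gamma_\rho g+\tfrac12I\le D+\gamma\big(q(\rho)-\rho q'(\rho)\big),\quad\text{where }D:=\tfrac12(KA+I).
\]
This says that $(q(\rho)-D\rho)/(1+\gamma\rho)$ is nonincreasing on $[0,1]$. It vanishes at $0$, and so
\begin{equation}\label{eq:e}
\E YF=q(1)\le\tfrac12(KA+I).
\end{equation}

\emph{Step 4: proof of \eqref{eq:stein1}.} Take $A=A_1$, and recall that $a(1)=q(1)-q'(1)$. There are three cases.

If $\ep a(1)\le0$, then $I\le K\E\Gamma_1g\le KA$ by Lemma~\ref{lem:fiber} and \eqref{eq:d}. So \eqref{eq:e} gives $q(1)\le KA$.

If $\ep=1$ and $a(1)>0$, then Lemma~\ref{lem:fiber} gives $I\le\sum\E\xi_iF=q'(1)<q(1)$. Again \eqref{eq:e} gives $q(1)\le KA$.

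If $\ep=-1$ and $a(1)<0$, then by Lemma~\ref{lem:fiber}, \eqref{eq:c}, \eqref{eq:d} and the inequality $K\le\theta$,
\[
q(1)=a(1)+q'(1)\le a(1)+K\E\Gamma_1g\le KA+(1-K/\theta)a(1)\le KA.
\]

\emph{Step 5: proof of \eqref{eq:stein2}.} Let $\ep=1$. We claim that
\[
\Big(1+\frac\theta K\Big)\frac{\Var_iF}{K\E_ig}\le\E_i(\xi_ig)+\theta B_i\E_ig.
\]
On fibers with $\Var_iF>0$ we have $g=F$, and the claim follows from Lemma~\ref{lem:fiber}. On any other fiber, either $\xi_i=0$ a.s., or $W\ge x$ a.s. In the latter case $g=e^{-\mu(W-x-2)_+}$ a.s., and \eqref{eq:loglip} gives $|\E_i(\xi_ig)|\le\theta B_i\E_ig$. This proves the claim.

Take expectations, sum in $i$, and use \eqref{eq:S2}:
\[
(1+\theta/K)I\le\E(W+\theta v)g=q(1)+\theta v\E F-J.
\]
Substituting this into \eqref{eq:e} with $A=A_2$ and solving for $q(1)$, we obtain \eqref{eq:stein2}.
\end{proof}

We now integrate these inequalities in $\la$. Fix the constants
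\[
\la_0:=10^{-3},\qquad c:=\la_0/4,\qquad v_0:=8/\la_0^2,
\]
and let $w_x(\la):=\exp\{\la x-v(e^\la-1-\la)\}$, so that $\partial_\la w_x=(x-Kv)w_x$. The function $w_x\E F$ is nonnegative, equals $1$ at $\la=0$, tends to $0$ as $\la\to\infty$, and satisfies
\begin{equation}\label{eq:der}
-\partial_\la(w_x\E F)=w_x\big(R_Y(x)+Kv\E F-\E YF\big).
\end{equation}
Hence Lemma~\ref{lem:stein} implies
\begin{gather}
\int_0^{\la_0}\Big[R_Y(x)+Kv\big(Q_Y(x)-3\omega_Y(x)\big)\Big]w_x\dd\la\le1,\label{eq:int1}\\
J\int_0^\infty\frac K{K+2\theta}\,w_x\dd\la\le1\quad\text{if }\ep=1.\label{eq:int2}
\end{gather}

For an integer $k$, let $\pi_k:=\P(\Pi_v=k)$, and let $Q_k,R_k,\omega_k$ be the values of $Q_{\Pi_v},R_{\Pi_v},\omega_{\Pi_v}$ at $k$. The sequence $(Q_k)$ is log-concave, because $(\pi_k)$ is. Chen's identity states that
\begin{equation}\label{eq:chen}
\E\tPi_v\psi(\Pi_v)=v\E\big(\psi(\Pi_v+1)-\psi(\Pi_v)\big)
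\end{equation}
for bounded $\psi$. If $Y$ is replaced by $\tPi_v$ and $x=k-v$, it gives $\E YF=Kv\E F\ii{Y<x}$. Since \eqref{eq:der} remains valid after this replacement,
\begin{equation}\label{eq:int0}
\int_0^\infty(R_k+KvQ_k)\,w_{k-v}\dd\la=1\quad\text{for every integer }k.
\end{equation}

\begin{lemma}\label{lem:pois}
Let $k$ be an integer and $y:=k-v$.
\begin{enumerate}[(a)]
\item If $y\le cv$, then $v\omega_k\le42(R_k+y_+Q_k)$.
\item If $y>0$, then $R_k\le vQ_k/y$. If $y\ge\sqrt v$, then $\P(\tPi_v\ge y-s)\le e^{2sy/v}Q_k$ for all $s\ge0$.
\item If $y\le cv$, then for $\psi=w_y$ and for $\psi=Kw_y$
\[
\int_{\la_0}^\infty\psi\dd\la\le\frac{v_0}v\int_{\la_0/2}^{\la_0}\psi\dd\la.
\]
\item If $y\le cv$, then $y_+\int_0^{\la_0}Kw_y\dd\la\le8v\int_0^{\la_0}\la Kw_y\dd\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{eq:chen} with $\psi(j):=\sum_{l<j}e^{-\mu|l-k|}$. We have $\psi\le21$ everywhere and $\psi(j)\le10e^{-\mu|j-k|}$ for $j\le k$. Since $\tPi_v\le(\Pi_v-k)_++y_+$,
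\[
v\omega_k\le21R_k+y_+(21Q_k+10\omega_k).
\]
It remains to note that $10y_+\le v/2$.

(b) For $j\ge k$ we have $Q_{j+1}\le(v/k)Q_j$, and so $R_k=\sum_{j>k}Q_j\le vQ_k/y$. If $y\ge\sqrt v$, then \eqref{eq:chen} gives $v\pi_{k-1}=R_k+yQ_k\le2yQ_k$. Thus $Q_{k-1}\le e^{2y/v}Q_k$, and the claim follows by log-concavity.

(c) For $\la\ge\la_0/2$ we have $Kv\ge2y$, so that $-\partial_\la w_y\ge Kvw_y/2$. Hence
\[
\la_0\int_{\la_0}^\infty w_y\dd\la\le\int_{\la_0}^\infty Kw_y\dd\la\le\frac{2w_y(\la_0)}v.
\]
On $[\la_0/2,\la_0]$ we have $w_y\ge w_y(\la_0)$ and $K\ge\la_0/2$. The claim follows.

(d) Assume that $y>0$ and put $\la_y:=\ln(1+y/v)$. Then $\la_y\le\la_0$ and $y\le2v\la_y$. Since $Kw_y$ increases on $[0,\la_y]$,
\[
\int_0^{\la_0}Kw_y\dd\la\le2\int_{\la_y/2}^{\la_0}Kw_y\dd\la\le\frac4{\la_y}\int_0^{\la_0}\la Kw_y\dd\la.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}(iii)]
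Take an integer $k\ge(1+c)v$ and put $y:=k-v$. We use \eqref{eq:int2} at the point $y+L$, with $L\ge0$. There $W+\theta v\ge k/2$ whenever $H>0$, and $H\ge\frac12$ whenever $W\ge y+L+9$. So $J\ge\frac k4\P(W\ge y+L+9)$.

For $\la\ge\ln(k/v)$ we have $K/(K+2\theta)\ge c/(c+2)$ and $w_{y+L}\ge(1+c)^Lw_y$. The substitution $t=ve^\la$ gives
\[
\int_{\ln(k/v)}^\infty w_y\dd\la=\frac{\gamma_k}{k\pi_k},\quad\text{where }\gamma_k:=\int_k^\infty\frac{t^{k-1}e^{-t}}{(k-1)!}\dd t.
\]
By the central limit theorem $\gamma_k\to\frac12$, so that $\inf_{k\ge1}\gamma_k>0$. Hence, for a large enough absolute constant $L$,
\[
\P(W\ge y+L+9)\le\frac{4(c+2)}{c\gamma_k(1+c)^L}\,\pi_k\le\pi_k\le Q_k.
\]
Given $x\ge cv$, take $k=\lceil v+x\rceil$. This proves part (iii), with the constant $C_1:=L+10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dom}]
Let $U:=W$ if $\ep=1$, and $U:=(-W)\wedge cv$ if $\ep=-1$. Put $C_2:=C_1+2v_0$. We shall show that $\E f(U)\le\E f(\tPi_v+C_2)$.

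Suppose first that $v<v_0$. For $x\ge-v$ we have $x+C_2\ge(x\vee cv)+C_1$. So $\P(U\ge x+C_2)\le\P(\tPi_v\ge x)$, by Theorem~\ref{th:tail}(iii) if $\ep=1$ and trivially if $\ep=-1$. For $x<-v$ the right-hand side is $1$. Thus $U$ is even stochastically dominated by $\tPi_v+C_2$.

Now let $v\ge v_0$. It suffices to consider the functions $f=(\cdot-t)_+$. Since $R_U$ is convex and $R_{\Pi_v}$ is affine between consecutive integers, it is enough to show that
\[
d(j):=R_U(j-v+C_2)-R_j\le0\quad\text{for all integers }j.
\]
This holds when $j-v\ge cv$, by integrating the bound of Theorem~\ref{th:tail}(iii) if $\ep=1$ and trivially if $\ep=-1$. For all sufficiently negative $j$ we have $d(j)=\E U-C_2<0$. So, if the claim fails, then $d$ attains a positive maximum at some $k$ with $y:=k-v<cv$.

Put $x:=y+C_2$. Then
\begin{equation}\label{eq:t0}
R_U(x)>R_k.
\end{equation}
If $\ep=-1$, this forces $x<cv$, so that $R_U(x)\le R_Y(x)$, $Q_U(x)=Q_Y(x)$ and $\omega_U(x)\ge\omega_Y(x)$. Thus, for either sign, \eqref{eq:int1} holds with $U$ in place of $Y$.

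From $d(k+1)\le d(k)$ we get
\begin{equation}\label{eq:t1}
Q_U(x)\ge R_U(x)-R_U(x+1)\ge R_k-R_{k+1}=Q_k-\pi_k\ge Q_k-\omega_k.
\end{equation}
From $d(k+j)+d(k-j)\le2d(k)$ we get
\[
\E(j-|U-x|)_+\le\E(j-|\Pi_v-k|)_+\quad\text{for }j=1,2,\dots.
\]
The linear interpolation of $t\mapsto e^{-\mu t}$ at the nonnegative integers majorizes $e^{-\mu t}$ on $[0,\infty)$, and it is a series in the functions $(j-t)_+$ with nonnegative coefficients. Therefore
\begin{equation}\label{eq:t2}
\omega_U(x)\le\omega_k.
\end{equation}
Insert \eqref{eq:t0}--\eqref{eq:t2} into \eqref{eq:int1} and use Lemma~\ref{lem:pois}(a):
\begin{equation}\label{eq:contr}
1>\int_0^{\la_0}e^{C_2\la}\Big[R_k+KvQ_k-168K(R_k+y_+Q_k)\Big]w_y\dd\la.
\end{equation}

By \eqref{eq:int0}, $\nu(\mathrm d\la):=(R_k+KvQ_k)w_y\dd\la$ is a probability measure on $(0,\infty)$. Let $\Lambda:=\int_0^{\la_0}\la\,\nu(\mathrm d\la)$. Lemma~\ref{lem:pois}(c) gives
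\[
\nu\big((\la_0,\infty)\big)\le\nu\big([\la_0/2,\la_0]\big)\le2\Lambda/\la_0.
\]
Lemma~\ref{lem:pois}(d) and the inequality $K\le2\la$ on $[0,\la_0]$ give
\[
\int_0^{\la_0}K(R_k+y_+Q_k)w_y\dd\la\le8\Lambda.
\]
Finally, $168K\le\frac12$ on $[0,\la_0]$ and $168y_+\le v/2$. So the bracket in \eqref{eq:contr} is at least $\frac12(R_k+KvQ_k)$. Using $e^{C_2\la}\ge1+C_2\la$, we see that the integral in \eqref{eq:contr} is at least
\[
1-2\Lambda/\la_0-168\cdot8\,\Lambda+C_2\Lambda/2\ge1.
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}(i)]
This is a standard deduction; cf.\ \cite{pin98}. Let $\bar Q$ be the log-linear interpolation of $(Q_k)$. It is log-concave, and $\P(\Pi_v\ge t)\le\bar Q(t)\le\P(\Pi_v\ge t-1)$ for all real $t$. For each $z>0$ there is $b>0$ such that $\bar Q(t)\le\bar Q(z)e^{-b(t-z)}$ for all $t$. With $U$ as in the previous proof, Theorem~\ref{th:dom} and Markov's inequality give
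\[
\P(U-C_2+v\ge z)\le b\E(\Pi_v-z+1/b)_+\le e\bar Q(z)\le e\P(\Pi_v\ge z-1).
\]
For $z\le0$ the resulting bound is trivial. So part (i) holds with the constant $C_2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}(ii)]
The constants in $O(\cdot)$ below are absolute. The hypothesis implies $v\ge9/c^2$. Let
\[
k:=\lceil v+x\rceil,\qquad y:=k-v,\qquad\ell:=y/v,\qquad L:=\lceil\ell^{-1/2}\rceil.
\]
Then $Q_k=\P(\tPi_v\ge x)$, $1/v\le\ell\le2x/v\le2c$, $L\le y/2$, and $\ell L\le2\sqrt\ell$.

Take $j\in\{1,\dots,L\}$ and put $z:=y-j\in[y/2,x]$. Since $\int_0^\infty(Kv-z)w_z\dd\la=1$, we have $\int_0^\infty w_z\dd\la\le z^{-1}\int_0^\infty Kvw_z\dd\la$. So \eqref{eq:int0} and Lemma~\ref{lem:pois}(b),(c) give
\[
1\le\Big(1+\frac v{z^2}\Big)\Big(1+\frac{v_0}v\Big)Q_{k-j}\int_0^{\la_0}Kvw_z\dd\la.
\]
Compare this with \eqref{eq:int1} at the point $z$, and use $Q_{k-j}\le e^{2\ell L}Q_k$:
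\begin{equation}\label{eq:avg}
Q_Y(x)\le Q_Y(z)\le\Big(1+\frac{4v}{x^2}\Big)\big(1+O(\sqrt\ell\,)\big)Q_k+3\omega_Y(y-j).
\end{equation}
For all real $t$ we have $\sum_{j=1}^Le^{-\mu|t-y+j|}\le21\,(1\wedge e^{\mu(t-y+L)})$. Hence, by part (i) and Lemma~\ref{lem:pois}(b),
\begin{align*}
\sum_{j=1}^L\omega_Y(y-j)&\le21\int_0^\infty\mu e^{-\mu s}Q_Y(y-L-s)\dd s\\
&\le21e\,Q_k\int_0^\infty\mu e^{-\mu s}e^{2\ell(L+s+C_2+1)}\dd s=O(Q_k).
\end{align*}
It remains to average \eqref{eq:avg} over $j$ and to note that $1/L\le\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ros}]
Here $C$ may change from line to line.

\emph{Bounded summands.} Assume \eqref{eq:setting} and \eqref{eq:si,m}, and let $v$ be as in \eqref{eq:v}. We use two published bounds. The first is the Poisson limit of the binomial inequality of Zubkov and Serov \cite{ZS}:
\[
\P(\Pi_v>k)\le\P\big(G>\sqrt{2vh(k/v-1)}\,\big)\quad\text{for integers }k\ge v.
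\]
The second is \cite[Theorem~1.2(c)]{KR}:
\[
\P(-W\ge x)\le\exp\Big\{-\frac{x^2}{2\bar v+2x}\Big\}\quad\text{for }x>0.
\]
By the usual comparison of the Bennett and Bernstein exponents, $vh(x/v)\ge t^2/2$ when $t\ge0$ and $x\ge t\sqrt v+t^2/6$. So, by the first bound, $(\tPi_v)_+$ is stochastically dominated by $\sqrt v\,G_++G_+^2/6+1$. Since $\bar v\le2v$, the second bound gives $\|(-W-cv)_+\|_p\le Cp$. Theorem~\ref{th:dom} now yields $\|(\pm W)_+\|_p\le\sqrt v\,\|G_+\|_p+Cp$, and hence
\begin{equation}\label{eq:bdd}
\|W\|_p\le\sqrt v\,\|G\|_p+Cp,\qquad\text{where }\sqrt v=\tfrac12\big(\si+\sqrt{\si^2+4m}\,\big).
\end{equation}

\emph{Truncation and re-centering.} In the setting of the corollary, we may assume that $\si$ and $\|M\|_p$ are finite and positive and, by scaling, that $\E M=1$. Let $D_i:=(\|X_i\|-1)_+$, $d_i:=\E D_i$, and $D:=\sum D_i$. By independence, $\sum\P(\|X_i\|>t)\le-\ln(1-\P(M>t))$. Also, $\P(M>t)\le1/t$. Expanding the logarithm, we get
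\[
\sum d_i\le\int_1^\infty\Big(\P(M>t)+\sum_{j\ge2}\frac{t^{-j}}j\Big)\dd t\le2.
\]
For $p>1$ and $D>0$ one has $D^{p-1}\le(D-D_i)^{p-1}+pD_iD^{p-2}$. Multiply by $D_i$, sum in $i$, and use independence to get $\E D^p\le\E(2+pM)D^{p-1}$. So $\|D\|_p\le2+p\|M\|_p$, which is also true for $p=1$.

Now let
\[
X_i':=\frac{X_i}{1\vee\|X_i\|},\qquad\tilde X_i:=\frac{X_i'-\E X_i'}{1+d_i},\qquad\tilde Z:=\Big\|\sum\tilde X_i\Big\|.
\]
Since $\|X_i-X_i'\|=D_i$, we have $\|\E X_i'\|\le d_i$. Therefore $\|\tilde X_i\|\le1$ and $\|X_i-\tilde X_i\|\le D_i+2d_i$. It follows that $|Z-\tilde Z|\le D+4$ and $\E\tilde Z\le\E Z+6$. Moreover, $\E x^*(\tilde X_i)^2\le\E x^*(X_i)^2$ for all $x^*$.

The norm of a separable space is the supremum of countably many functionals of norm at most $1$. So \eqref{eq:bdd} applies to $\tilde Z$, with $m=\E Z+6$. As $\|G\|_p\le p$ and $\|M\|_p\ge1$, \eqref{eq:ros} follows.

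\emph{Optimality.} Consider the example in the proof of Proposition~\ref{prop:exact}, in the space $\ell^\infty(\A)$. Fix $a\in(0,1)$ and let $v\to\infty$, with $n/v\to\infty$ and $r/n\to\infty$. The norm of the sum equals
\[
\max\Big(\sum\beta_i-a_rv,\ a_rv-a\sum\beta_i\Big).
\]
It differs from $\sum\beta_i-a_rv$ by at most $2v$, and only on an event whose probability is exponentially small in $v$. So the left-hand side of \eqref{eq:ros} is asymptotic to $\sqrt v\,\|G\|_p$. Also, $M\le1$, $\E M\to1$, $\E Z\sim(1-a)v$, and the weak variance is asymptotic to $a^2v$. So the right-hand side of \eqref{eq:ros} is asymptotic to $\sqrt v\,\|G\|_p$ as well. Finally, $\E M\,\E Z/\si^2\to(1-a)/a^2$, which can be any positive number.
\end{proof}

\end{document}
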